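\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Nov}{Nov\langle X\rangle}
\newcommand{\SX}{S\langle X\rangle}

\begin{document}

\title[Symmetric elements of a free Novikov algebra]
{Symmetric elements of a free Novikov algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dzhumadil'daev and Ismailov that
describes a basis of the space of symmetric elements in a free Novikov algebra.
We show directly that this space is an ideal for the symmetrized product, by
induction on the degree of the multiplier. The argument needs no case analysis,
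auxiliary generators or substitutions. We then recover their criterion in terms
of Euler operators by integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

An algebra $(A,\cdot)$ over a field $\F$ is a {\it (right) Novikov algebra} if
\[
(a\cdot b)\cdot c-a\cdot(b\cdot c)=(a\cdot c)\cdot b-a\cdot(c\cdot b),
\qquad
a\cdot(b\cdot c)=b\cdot(a\cdot c)
\]
for all $a,b,c\in A$. These identities go back to Gel'fand and Dorfman
\cite{GD} and to Balinskii and Novikov \cite{BN}. They hold for the product
$a\cdot b=a'b$ on any commutative associative algebra with a derivation
$a\mapsto a'$. In \cite{DL}, Dzhumadil'daev and L\"ofwall showed that, in
characteristic zero, the free Novikov algebra $\Nov$ is realized in this way
inside the algebra of differential polynomials in $X$.

In this realization the symmetrized product takes the form
\[
a\circ b=a\cdot b+b\cdot a=(ab)'.
\]
Its identities were investigated by Dzhumadil'daev \cite{D02,D05}. Let $\SX$ be
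the subalgebra of $(\Nov,\circ)$ generated by $X$. Its elements are called
{\it symmetric}.

In \cite[Theorem~3.2]{DI}, Dzhumadil'daev and Ismailov proved that $\SX$ has a
basis consisting of $X$ and the derivatives $u'$, where $u$ runs over the
differential monomials with $m\ge2$ factors and $m-2$ differentiations. Their
proof is an induction on the degree of $u$ with two cases, according to whether
$u$ has a factor $x'$. In both cases they adjoin a new generator, apply the
induction hypothesis in the larger algebra, and substitute a symmetric element
for that generator. In \cite[Theorem~3.4]{MS}, Mashurov and Sartayev followed
the same scheme for differential perm algebras. In \cite{DMS}, Dotsenko,
Mashurov and Sartayev applied the theorem to compare symmetric elements with Lie
elements.

In this paper we prove the theorem by a different induction. We show that
$w\circ\SX\subseteq\SX$ for every $w\in\Nov$, using induction on the degree of
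$w$ alone. The hypothesis then places no bound on the degree of the symmetric
factor, so there is nothing to substitute. Moreover, $w$ may be taken to be a
Novikov product $a\cdot b$, and one identity of degree three treats all such
products at once.

The identity itself is not new: it is \cite[Lemma~3.1]{DI}, and its
skew-symmetric part is the associator formula of \cite[Lemma~3.4]{D02}. The
reduction of monomials to Novikov products is due to \cite{DL}. Each follows
from one use of the Leibniz rule, and we prove both. Our contribution is the
induction. The only result taken without proof is the differential realization
of $\Nov$, which is needed just to state the theorem.

Dzhumadil'daev and Ismailov also characterized symmetric elements as null
Lagrangians \cite[Theorem~4.6]{DI}. For this they used Shakiban's exactness
theorem and the generalized Gel'fand--Dikii transform \cite{GDi,Sh}. We observe
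that both can be replaced by the classical integration by parts behind the
homotopy formula of the variational complex \cite[Section~5.4]{Olver}.

Section~2 sets up the notation and decomposes differential monomials. Section~3
proves the basis theorem, and Section~4 deduces the criterion.

\section{Differential monomials and Novikov products}

Let $\F$ have characteristic zero. For a set $X$, let $\F\{X\}$ be the
commutative polynomial algebra in the variables $x^{(k)}$, where $x\in X$,
$k\ge0$ and $x^{(0)}=x$. It carries the derivation $D\colon f\mapsto f'$ with
$D(x^{(k)})=x^{(k+1)}$. Juxtaposition denotes the commutative product, and
\[
a\cdot b=a'b,\qquad a\circ b=(ab)'.
\]
Following \cite{DL}, we identify $\Nov$ with the subalgebra of
$(\F\{X\},\cdot)$ generated by $X$.

For a monomial $u=y_1^{(k_1)}\cdots y_m^{(k_m)}$ with $y_j\in X$, put
$\deg(u)=m$ and $d(u)=k_1+\cdots+k_m$. We call
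\[
\deg(u)-d(u)=(1-k_1)+\cdots+(1-k_m)
\]
the {\it weight} of $u$, and write $A_r$ for the span of the monomials of weight
$r$. Then $X\subseteq A_1$, $A_rA_s\subseteq A_{r+s}$ and
$D(A_r)\subseteq A_{r-1}$.

Only undifferentiated factors contribute positively to the weight. So every
monomial $u$ of weight $2$ has such a factor, and
\begin{equation}\label{split}
u=vx,\qquad u'=v\circ x,
\end{equation}
where $x\in X$ and $v$ is a monomial of weight $1$ and degree $\deg(u)-1$.

\begin{lemma}[cf.\ \cite{DL}]\label{products}
A monomial $w$ of weight $1$ and degree $m>1$ is a linear combination of
products $a\cdot b$, where $a,b$ are monomials of weight $1$ and
$\deg(a)+\deg(b)=m$.
\end{lemma}

\begin{proof}
Since $d(w)=m-1>0$, the monomial $w$ has a factor $x^{(k)}$ with $k\ge1$. The
remaining factors have total weight $k$, so at least $k$ of them are
undifferentiated. Write $w=x^{(k)}y_1\cdots y_{k-1}\,b$ with $y_j\in X$, and put
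$a=x^{(k-1)}y_1\cdots y_{k-1}$. The monomials $a$, $b$ and $ab/y_j$ have weight
$1$, and the Leibniz rule gives
\[
w=a\cdot b-\sum_{j=1}^{k-1}y_j\cdot(ab/y_j).\qedhere
\]
\end{proof}

Since $A_1\cdot A_1\subseteq A_1$, the lemma recovers the equality $\Nov=A_1$ of
\cite{DL}.

\section{A basis of $\SX$}

We begin with the identity that drives the induction.

\begin{lemma}[{cf.\ \cite[Lemma~3.1]{DI}}]\label{identity}
For all $a,b,c\in\F\{X\}$,
\[
2(a\cdot b)\circ c=(a\circ b)\circ c+b\circ(a\circ c)-a\circ(b\circ c).
\]
\end{lemma}

\begin{proof}
By the Leibniz rule, $2a'bc=(ab)'c+b(ac)'-a(bc)'$. Apply $D$.
\end{proof}

The following is the basis theorem of Dzhumadil'daev and Ismailov.

\begin{theorem}\label{basis}
The elements of $X$, together with the derivatives $u'$ of all monomials $u$
with $\deg(u)-d(u)=2$, form a basis of $\SX$. In particular,
$\SX=\F X\oplus D(A_2)$.
\end{theorem}

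\begin{proof}
Write $S=\SX$. The space $\F X+D(A_2)$ lies in $A_1$, and
$A_1\circ A_1\subseteq D(A_2)$. So this space is closed under $\circ$, and
therefore contains $S$.

By \eqref{split}, the opposite inclusion follows once we show that
\begin{equation}\label{claim}
w\circ S\subseteq S\qquad\text{for every monomial $w$ of weight $1$.}
\end{equation}
We use induction on $m=\deg(w)$. If $m=1$, then $w\in X\subseteq S$. Let $m>1$.
By Lemma~\ref{products}, we may replace $w$ by $a\cdot b$, where $a,b$ are
monomials of weight $1$ and $\deg(ab)=m$. Applying \eqref{split} to $ab$, we get
$a\circ b=v\circ x$ with $\deg(v)=m-1$. The monomials $a,b,v$ all have degree
less than $m$, so the induction hypothesis gives
\[
a\circ S\subseteq S,\qquad b\circ S\subseteq S,\qquad a\circ b=v\circ x\in S.
\]
Hence, by Lemma~\ref{identity}, for every $s\in S$,
\[
2(a\cdot b)\circ s=(a\circ b)\circ s+b\circ(a\circ s)-a\circ(b\circ s)\in S.
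\]
This proves \eqref{claim}.

For linear independence, let $0\ne g\in A_2$. Choose a variable $x^{(k)}$
occurring in $g$ with $k$ maximal. The coefficient of $x^{(k+1)}$ in $g'$ is
$\partial g/\partial x^{(k)}\ne0$. Thus $D$ is injective on $A_2$, and the
elements $u'$ are independent. They have degree at least $2$, so they remain
independent when $X$ is added.
\end{proof}

\begin{example}
Let $u=x''x^3$ and $t=x\circ x=2x'x$. By \eqref{split} and
Lemma~\ref{products}, we have $u'=(x''x^2)\circ x$ and
$x''x^2=\frac12(t\cdot x-x\cdot t)$. Lemma~\ref{identity} now gives
\[
(x''x^3)'=\tfrac12\bigl(x\circ(t\circ x)-t\circ t\bigr),
\]
in agreement with \cite[Example~3.4]{DI}.
\end{example}

We also recover \cite[Corollaries~3.5 and~3.6]{DI}.

\begin{corollary}
The space $\SX$ contains $\Nov\circ\Nov$. Its multilinear component in $n\ge2$
generators has dimension $\binom{2n-3}{n-1}$.
\end{corollary}

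\begin{proof}
The first statement follows from $A_1\circ A_1\subseteq D(A_2)$. For the second,
multilinear monomials of weight $2$ correspond to the solutions of
$k_1+\cdots+k_n=n-2$ in nonnegative integers.
\end{proof}

\section{A criterion in terms of Euler operators}

Let $X=\{x_1,\ldots,x_n\}$ and $\partial_{k,i}=\partial/\partial x_k^{(i)}$,
with $\partial_{k,-1}=0$. The {\it Euler operators} are
\[
E^k=\sum_{i\ge0}(-D)^i\partial_{k,i},\qquad 1\le k\le n,
\]
and a polynomial annihilated by all of them is a {\it null Lagrangian}. We have
\begin{equation}\label{comm}
\partial_{k,i}D-D\partial_{k,i}=\partial_{k,i-1},
\end{equation}
because both sides are derivations and they agree on the variables.

The next statement is \cite[Theorem~4.6]{DI}.

\begin{theorem}\label{criterion}
Let $0\ne f\in\Nov$ be homogeneous of degree $\lambda_k>0$ in the variables
$x_k,x_k',x_k'',\ldots$, for each $k=1,\ldots,n$. The following conditions are
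equivalent:
\begin{enumerate}
\item $f\in\SX$ and $\deg(f)>1$;
\item $E^k(f)=0$ for every $k$;
\item $E^k(f)=0$ for at least one $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). By Theorem~\ref{basis}, $f$ lies in the image of $D$. By
\eqref{comm},
\[
E^kD=\sum_{i\ge0}
\bigl((-D)^i\partial_{k,i-1}-(-D)^{i+1}\partial_{k,i}\bigr)=0,
\]
since on any given polynomial the sum is finite and telescopes.

(2) $\Rightarrow$ (3) is clear.

(3) $\Rightarrow$ (1). Modulo the image of $D$, we have $p'q\equiv-pq'$ for all
$p,q\in\F\{X\}$. Euler's formula for homogeneous polynomials therefore gives
\[
\lambda_kf=\sum_{i\ge0}x_k^{(i)}\,\partial_{k,i}f
\equiv x_k\sum_{i\ge0}(-D)^i\partial_{k,i}f=x_kE^k(f)=0.
\]
So $f=g'$ for some $g\in\F\{X\}$. Since $f\in A_1$ and $D$ lowers the weight by
one, we may replace $g$ by its component in $A_2$. Then $\deg(f)>1$, and
$f\in\SX$ by Theorem~\ref{basis}.
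\end{proof}

\end{document}
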